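# The filtered derived category from one exact sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwilliam and Pavlov gave five equivalent descriptions of the filtered objects in a stable ∞-category or stable model category, and showed that these recover the classical filtered derived category. We give a short proof of both results. In place of a general rectification theorem for homotopy coherent diagrams, we use the split exact sequence underlying the mapping telescope. The same sequence turns any sequence of complexes into a filtered complex.

## 1. Introduction

A filtration can be treated strictly, as a chain of subcomplexes, or coherently, as a diagram in a stable ∞-category. The theory in [GP] develops both viewpoints and proves that they agree. The coherent theory is formal, and most of the work lies in the strict theory and the comparison. Our aim is to reduce that work to one identity, a finite geometric series.

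### The classical construction

Regard $\mathbf Z$ as an ordered set. For a category or ∞-category $E$, put $\operatorname{Seq}(E)=\operatorname{Fun}(\mathbf Z,E)$ and call its objects *sequences*. Let $\mathsf A$ be a Grothendieck abelian category.

**Definition 1.1.** A *filtered complex* is a sequence of unbounded complexes in $\mathsf A$ whose structure maps are monomorphisms. A map of filtered complexes is a *filtered weak equivalence* if it induces quasi-isomorphisms on all quotients $X(n)/X(n-1)$. Inverting these maps in the ordinary sense gives the *filtered derived category* $\mathrm D^{\rm fil}(\mathsf A)$.

### The main results

Let $\mathcal C$ be a stable ∞-category with small limits and colimits, for instance a presentable one. For a sequence $X$ in $\mathcal C$, put
$$\operatorname{Gr}_nX=\operatorname{cofib}(X(n-1)\to X(n)).$$
A *graded equivalence* is a map inverted by $\operatorname{Gr}=(\operatorname{Gr}_n)_{n\in\mathbf Z}$. The *completion* $\widehat X$ and the *completion map* $\gamma_X$ are defined by the natural cofiber sequence
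$$\operatorname{const}(\lim X)\longrightarrow X\xrightarrow{\ \gamma_X\ }\widehat X.\tag{C}$$
We call $X$ *complete* if $\lim X\simeq0$, that is, if $\gamma_X$ is an equivalence.

**Theorem 1.2** (Gwilliam–Pavlov). *There are canonical equivalences between:*

1. *the localization of $\operatorname{Seq}(\mathcal C)$ at the graded equivalences;*
2. *its localization at the completion maps;*
3. *the essential image of $X\mapsto\widehat X$;*
4. *the full subcategory of complete sequences;*
5. *the reflective localization of $\operatorname{Seq}(\mathcal C)$ at the maps $0\to\operatorname{const}K$.*

*Denote this ∞-category by $\operatorname{Fil}(\mathcal C)$. The functor $\operatorname{Gr}\colon\operatorname{Fil}(\mathcal C)\to\prod_{\mathbf Z}\mathcal C$ preserves limits and colimits and detects equivalences.*

The theorem also holds for left proper combinatorial stable model categories. That version is Theorem 4.1.

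**Theorem 1.3** (Gwilliam–Pavlov). *Let $\mathcal D(\mathsf A)$ be the derived ∞-category. The ∞-categorical localization of filtered complexes at the filtered weak equivalences is $\operatorname{Fil}(\mathcal D(\mathsf A))$. In particular,*
$$\operatorname{Ho}\operatorname{Fil}(\mathcal D(\mathsf A))\simeq\mathrm D^{\rm fil}(\mathsf A).$$

We prove Theorem 1.2 in §2, Theorem 1.3 in §3, and the model-categorical version in §4. No result of [GP] is used. We do not revisit its monoidal, spectral sequence, or dg results.

### Notation

Localizations are ∞-categorical, and are formed in a larger universe if necessary. For a category $N$ with weak equivalences, $\mathcal UN$ is the localization at them. We write $\operatorname{Map}$ for mapping spaces and $t$ for any structure map $X(n)\to X(n+1)$.

Restriction along a localization is fully faithful on functor categories. Hence natural transformations between functors that preserve weak equivalences descend to the localizations, compatibly with composition. In particular, an adjunction between two such functors descends, together with its unit and counit.

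### Relation to other work

The formula (C) and the idea of localizing at constant sequences come from [GP]. Ariotta [Ar, §2] phrases the relation between constant and complete sequences as a recollement; see also Antieau [An, §3]. Our §2 is a tightened form of this known argument, and we claim no new idea there. Lemma 2.1 is the usual argument with deformation retracts, as in [DHKS].

The simplification lies in §§3–4. In [GP], the filtered model category is built by an accessibility argument and analyzed through a chain of lemmas on cofibrant sequences. It is then compared with the ∞-categorical construction using the general rectification theorem [HA, 1.3.4.25]. The shortest alternative we know for Theorem 1.3 combines the derived equivalence of Schapira and Schneiders [SS, §3] with such a rectification theorem (see also [Ci, 7.9.8]). Here Lemma 3.1 replaces both of these inputs. The model-categorical statement then needs no calculation with cofibrant sequences.

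The exact sequence itself is classical: it is the algebraic form of Milnor's telescope (see [BN]). Its middle term is the Rees functor of [SS], and Gallauer [Ga, §3] describes the resulting replacement by filtered complexes. Kaledin [Ka, Lemma 5.8] uses Rees modules to describe the filtered derived category of abelian groups by complete graded modules. Testing an equivalence on free objects is also standard; compare Mattis and Weiß [MW, §5], who treat Cartier modules by monadicity. Our contribution is to use this one sequence for both halves of the comparison.

## 2. Filtered objects in stable ∞-categories

We begin with a general observation that will be applied three times.

**Lemma 2.1.** *Let $W$ be a class of maps in an ∞-category $N$ with the 2-out-of-3 property, and let $N_0\subset N$ be a full subcategory. Suppose that $R\colon N\to N$ takes values in $N_0$ and admits a natural transformation $\mathrm{id}\to R$ or $R\to\mathrm{id}$ with components in $W$. Then $N_0[W^{-1}]\to N[W^{-1}]$ is an equivalence.*

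*Proof.* By naturality and 2-out-of-3, $R$ preserves $W$, so it induces a functor in the opposite direction. The transformation and its restriction to $N_0$ identify the two composites with the identities. ∎

**Lemma 2.2.**

(a) *The sequence $\widehat X$ is complete, and $\gamma_X$ is a graded equivalence.*

(b) *A graded equivalence between complete sequences is an equivalence.*

(c) *A sequence $Y$ is complete if and only if $\operatorname{Map}(\operatorname{const}K,Y)$ is contractible for all $K$.*

*Proof.* If $\operatorname{Gr}Z\simeq0$, then all structure maps of $Z$ are equivalences. Since $\mathbf Z$ is weakly contractible, it follows that
$$\lim Z\to Z(n)\ \text{ is an equivalence for every }n.\tag{$*$}$$

For (a), apply the exact functors $\operatorname{Gr}$ and $\lim$ to (C). The former kills the first term. The latter inverts the first map, because the unit $K\to\lim\operatorname{const}K$ is an equivalence by $(*)$.

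For (b), the fiber $Z$ of the map has $\operatorname{Gr}Z\simeq0$ and $\lim Z\simeq0$, so it vanishes by $(*)$.

For (c), use $\operatorname{Map}(\operatorname{const}K,Y)\simeq\operatorname{Map}(K,\lim Y)$. ∎

*Proof of Theorem 1.2.* By (a), the subcategories (3) and (4) coincide. By (c), they consist of the local objects of (5). For complete $Y$, applying $\operatorname{Map}(-,Y)$ to (C) gives $\operatorname{Map}(\widehat X,Y)\simeq\operatorname{Map}(X,Y)$. So completion is a reflection onto this subcategory, and (5) is (4).

For $f\colon X\to Y$ we have $\widehat f\circ\gamma_X\simeq\gamma_Y\circ f$. Thus (a) and (b) give
$$f\text{ is a graded equivalence}\iff\widehat f\text{ is an equivalence}.\tag{G}$$
The same square shows that a functor inverting all completion maps inverts all graded equivalences. The converse holds by (a), so (1) and (2) have the same universal property. Lemma 2.1, applied to completion, identifies (1) with the localization of (4) at graded equivalences. By (b), this is (4) itself.

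On $\operatorname{Seq}(\mathcal C)$, the functor $\operatorname{Gr}_n$ is both a cofiber and a suspended fiber of evaluation functors, so it preserves limits and colimits. Limits of complete sequences are computed in $\operatorname{Seq}(\mathcal C)$. Their colimits are completions of the colimits there, and $\operatorname{Gr}$ inverts completion maps. Finally, $\operatorname{Gr}$ detects equivalences by (b). ∎

**Remark 2.3.** By (G), any graded equivalence from $X$ to a complete sequence is equivalent to $\gamma_X$. This covers the classical formula for completion. Put $X(\infty)=\operatorname{colim}X$ and $Q(n)=X(\infty)/X(n)$. The map
$$X\simeq\operatorname{fib}(\operatorname{const}X(\infty)\to Q)\longrightarrow\operatorname{fib}(\operatorname{const}(\lim Q)\to Q)$$
has constant cofiber and complete target, so it is the completion map.

## 3. Comparison of strict and coherent sequences

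### The telescope

Let $E$ be a stable ∞-category or an abelian category, with countable coproducts. The *step sequence* $\langle n,A\rangle$ is zero below $n$ and constant with value $A$ from $n$ onward. It is the left Kan extension of $A$ along $\{n\}\to\mathbf Z$, so evaluation at $n$ identifies maps $\langle n,A\rangle\to X$ with maps $A\to X(n)$.

For any sequence $X$, we define
$$P_1X=\bigoplus_n\langle n+1,X(n)\rangle\ \xrightarrow{\ d\ }\ P_0X=\bigoplus_n\langle n,X(n)\rangle\ \xrightarrow{\ \varepsilon\ }\ X.$$
On the $n$th summand, $\varepsilon$ corresponds to the identity of $X(n)$, and $d$ corresponds to
$$(1,-t)\colon X(n)\to X(n)\oplus X(n+1)\subset(P_0X)(n+1).$$
The composite $\varepsilon d$ is null, since on each summand it corresponds to $t-t$.

**Lemma 3.1.** *At every level $k$, this is a split short exact sequence in the additive category $\operatorname{Ho}E$.*

*Proof.* At level $k$ it reads
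$$\bigoplus_{n<k}X(n)\xrightarrow{\ 1-t\ }\bigoplus_{n\le k}X(n)\xrightarrow{\ \varepsilon\ }X(k),$$
where $\varepsilon$ is $t^{k-n}$ on $X(n)$. Let $\iota$ be the inclusion of the summand $X(k)$ into the middle term. Define $\sigma$ from the middle term to the first by the finite sum $1+t+\dots+t^{k-n-1}$ on $X(n)$, which is zero for $n=k$. Summing the geometric series gives
$$\sigma(1-t)=1,\qquad\varepsilon\iota=1,\qquad(1-t)\sigma+\iota\varepsilon=1.\qquad∎$$

**Corollary 3.2.**

(a) *In a stable ∞-category with countable coproducts, every sequence is the cofiber of a map between countable sums of step sequences.*

(b) *For a sequence $X$ of complexes in $\mathsf A$, the mapping cone $\operatorname{Tel}X$ of $d$ is a filtered complex, and $\varepsilon$ induces a natural levelwise quasi-isomorphism $\operatorname{Tel}X\to X$.*

*Proof.* (a) Any nullhomotopy of $\varepsilon d$ gives a map $\operatorname{cofib}(d)\to X$ under $P_0X$. At each level, its source and target are both cokernels of the split monomorphism $1-t$ in the homotopy category. So it is an equivalence.

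(b) Take $E=\operatorname{Ch}(\mathsf A)$. In each chain degree, the structure maps of the cone are inclusions of summands. The map to $X$ is a levelwise quasi-isomorphism by Lemma 3.1. ∎

### Strict sequences

Let $M$ be either $\operatorname{Ch}(\mathsf A)$ with its quasi-isomorphisms or a combinatorial stable model category. Then $\mathcal C=\mathcal UM$ is stable, and in the first case it is $\mathcal D(\mathsf A)$ [HA, 1.3.5.9, 1.3.5.15].

Give $\operatorname{Seq}(M)$ the levelwise weak equivalences. In the first case it is the category of complexes in the Grothendieck category $\operatorname{Seq}(\mathsf A)$. In the second it carries the projective model structure [HTT, A.2.8.2]. Two standard facts therefore apply to both $N=M$ and $N=\operatorname{Seq}(M)$.

- **(F1)** $\mathcal UN$ has small limits and colimits. See [HA, 1.3.5.21] for complexes and [Ci, §7.7] for model categories.
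- **(F2)** Every arrow of $\mathcal UN$ is equivalent to the image of an arrow of $N$, and only weak equivalences become invertible. For complexes this follows from the calculus of fractions and homology. For model categories see [Ho, 1.2.10].

For $N=\operatorname{Seq}(M)$ we need only countable coproducts and pushouts from (F1). For complexes, these are given by termwise sums and mapping cones.

**Proposition 3.3.** *The canonical functor $\Phi\colon\mathcal U\operatorname{Seq}(M)\to\operatorname{Seq}(\mathcal C)$ is an equivalence.*

*Proof.* Evaluation at $n$, as a functor $\operatorname{Seq}(M)\to M$, has the left adjoint $\langle n,-\rangle$. It also has the right adjoint
$$A\mapsto(\cdots=A=A\to0\to0\to\cdots),$$
with the last $A$ at level $n$. All three functors preserve weak equivalences, so both adjunctions descend to the localizations. The second shows that $\Phi$ preserves colimits, since colimits in $\operatorname{Seq}(\mathcal C)$ are levelwise.

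Let $S\subset\mathcal U\operatorname{Seq}(M)$ be the full subcategory of those $X$ for which
$$\operatorname{Map}(X,Y)\to\operatorname{Map}(\Phi X,\Phi Y)$$
is an equivalence for all $Y$. It is closed under colimits. It contains each $\langle n,A\rangle$: the functor $\Phi$ sends this object to the step sequence on $A$, and evaluation at $n$ identifies both mapping spaces with $\operatorname{Map}_{\mathcal C}(A,Y(n))$.

As $\Phi$ is fully faithful on $S$, diagrams in the essential image $\Phi(S)$ lift to $S$. So $\Phi(S)$ is closed under colimits. It contains all step sequences, hence equals $\operatorname{Seq}(\mathcal C)$ by Corollary 3.2(a).

Given any $Y$, choose $X\in S$ and an equivalence $\Phi X\to\Phi Y$. It lifts to a map $X\to Y$, which is an equivalence because $\Phi$ is conservative by (F2). Thus $S$ contains every object, and $\Phi$ is an equivalence. ∎

Let $W_G$ be the class of maps in $\operatorname{Seq}(M)$ that become graded equivalences in $\operatorname{Seq}(\mathcal C)$. These are the maps inducing weak equivalences on the homotopy cofibers of all structure maps $t$.

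**Corollary 3.4.** *The functor $\Phi$ induces an equivalence $\operatorname{Seq}(M)[W_G^{-1}]\simeq\operatorname{Fil}(\mathcal C)$.*

*Proof.* The class $W_G$ contains the levelwise weak equivalences. So by Proposition 3.3 the left side is the localization of $\operatorname{Seq}(\mathcal C)$ at the image of $W_G$. By (F2), that image contains every graded equivalence, up to equivalence. ∎

### The classical filtered derived category

*Proof of Theorem 1.3.* The cone of a monomorphism of complexes is naturally quasi-isomorphic to its cokernel. So a map of filtered complexes lies in $W_G$ exactly when it is a filtered weak equivalence. By Corollary 3.2(b), Lemma 2.1 applies with $R=\operatorname{Tel}$. Together with Corollary 3.4, it gives
$$\{\text{filtered complexes}\}[W_G^{-1}]\ \simeq\ \operatorname{Seq}(\operatorname{Ch}(\mathsf A))[W_G^{-1}]\ \simeq\ \operatorname{Fil}(\mathcal D(\mathsf A)).$$
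The homotopy category of the left side has the universal property of $\mathrm D^{\rm fil}(\mathsf A)$. ∎

## 4. Filtered objects in stable model categories

Let $M$ be a left proper combinatorial stable model category, and put $\mathcal C=\mathcal UM$. The projective model structure on $\operatorname{Seq}(M)$ is left proper and combinatorial [HTT, A.2.8.2, A.2.8.4]. Its derived mapping spaces are those of its localization [DK], and hence those of $\operatorname{Seq}(\mathcal C)$ by Proposition 3.3. The homotopy limit is right adjoint to $\operatorname{const}$ on the localizations, so $\Phi$ identifies it with $\lim$.

Call a strict sequence *complete* if its homotopy limit vanishes. Let $W_C$ be any class of strict maps whose images are, up to equivalence, exactly the maps $\gamma_X$. Such classes exist by (F2). By Remark 2.3, the classical completion maps of cofibrant sequences, formed with homotopy limits, give one example.

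We use two general results about model categories.

- **Smith's theorem** [Ba, 4.7]. A left proper combinatorial model category has a left Bousfield localization at any set $H$ of maps. This localization is left proper and combinatorial and has the same cofibrations. Its weak equivalences are the $H$-local equivalences, and its fibrant objects are the fibrant $H$-local objects.
- **Generators** [Ho, 7.3.1]. A cofibrantly generated pointed model category has a set $\mathcal G$ of objects such that $A\simeq0$ whenever $\operatorname{Map}(K,A)$ is contractible for all $K\in\mathcal G$.

**Theorem 4.1** (Gwilliam–Pavlov). *The left Bousfield localizations of $\operatorname{Seq}(M)$ at $W_G$, at $W_C$, and at the maps $0\to\operatorname{const}K$ exist and coincide. Call the result $\mathbf{Fil}(M)$. Its weak equivalences are exactly $W_G$, and its fibrant objects are the levelwise fibrant complete sequences.*

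*A sequence is complete if and only if it is levelwise weakly equivalent to the target of a map in $W_C$. With levelwise weak equivalences on the left, there are equivalences*
$$\mathcal U\{\text{complete sequences}\}\ \simeq\ \mathcal U\,\mathbf{Fil}(M)\ \simeq\ \operatorname{Fil}(\mathcal C).$$
*The derived associated graded functor on $\mathbf{Fil}(M)$ preserves homotopy limits and colimits and creates weak equivalences.*

*Proof.* Choose generators $\mathcal G$ for $M$, and let $H$ be the set of maps $0\to\operatorname{const}K$ with $K\in\mathcal G$. Consider $H$ together with the three classes in the statement. All four consist of graded equivalences. By (G) and the reflection property of completion, complete sequences are local for each of them.

Conversely, for every $K\in\mathcal G$, each class contains, up to equivalence, either $0\to\operatorname{const}K$ or $\gamma_{\operatorname{const}K}\colon\operatorname{const}K\to0$. A local object $Y$ therefore has $\operatorname{Map}(K,\lim Y)$ contractible for all $K\in\mathcal G$, so it is complete.

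The four classes thus have the same local objects. Their local equivalences are the maps inverted by completion, and by (G) these form $W_G$. Smith's theorem for $H$ now provides the common localization and describes its fibrant objects.

The description of complete sequences follows from (3) $=$ (4) in Theorem 1.2 and Proposition 3.3. For the first displayed equivalence, apply Lemma 2.1 to a fibrant replacement functor of $\mathbf{Fil}(M)$. Here we use that $W_G$ restricts to the levelwise weak equivalences on complete sequences, by Lemma 2.2(b). The second equivalence is Corollary 3.4. It identifies the derived associated graded functor with $\operatorname{Gr}$, so the last assertion follows from Theorem 1.2. ∎
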